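# Convergence in total variation on Wiener chaos: a proof by rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nourdin and Poly proved that, in a finite sum of Wiener chaoses, convergence in law to a non-constant limit implies convergence in total variation, with an explicit rate. We give a short elementary proof of their full theorem. It rests on two facts: a pair of independent standard Gaussian vectors is rotation invariant, and a nonzero trigonometric polynomial of degree $p$ factors over at most $2p$ roots. It uses no Malliavin calculus, Carbery–Wright inequality, localization or hypercontractivity. A separate last section obtains the best known rate, due to Kosov, from the same rotation.

## 1. Introduction

Let $W$ be an isonormal Gaussian process over a real separable Hilbert space. The $k$th Wiener chaos $\mathcal H_k$ is the $L^2$-closed span of the variables $H_k(W(e))$, $\|e\|=1$, where $H_k$ is the $k$th Hermite polynomial. For real random variables $U,V$, put

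$$d_{TV}(U,V)=\sup_{A\text{ Borel}}|P(U\in A)-P(V\in A)|,\qquad d_{FM}(U,V)=\sup_{|\varphi|\le1,\ \mathrm{Lip}(\varphi)\le1}|E\varphi(U)-E\varphi(V)|.$$

Equivalently, $d_{TV}$ is the supremum of $|E\varphi(U)-E\varphi(V)|$ over continuous $\varphi:\mathbb R\to[0,1]$. The Fortet–Mourier distance $d_{FM}$ metrizes convergence in law.

**Theorem 1** (Nourdin–Poly [11, Theorem 3.1]). *Let $p\ge1$, and let $F_n\in\mathcal H_0\oplus\dots\oplus\mathcal H_p$ converge in law to $F_\infty$, where $\operatorname{Var}F_\infty>0$. Then:*

1. *$\sup_nE|F_n|^r<\infty$ for every $r\ge1$.*
2. *There is $c>0$ such that $d_{TV}(F_n,F_\infty)\le c\,d_{FM}(F_n,F_\infty)^{1/(2p+1)}$ for all $n$. In particular, $F_n\to F_\infty$ in total variation.*
3. *The law of $F_\infty$ is absolutely continuous.*

### Earlier proofs

The original proof obtains assertion 1 from hypercontractivity. For assertions 2 and 3, it first shows that the Malliavin derivative of $F_n$ is rarely small, using the Carbery–Wright inequality [2], the product formula and the Poincaré inequality. It then integrates by parts on Wiener space.

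Bogachev, Kosov and Zelenov [1] organized the argument around bounds for $d_{TV}(F,F+h)$. They reached every exponent below $1/(2p-1)$, and the exponent $1/(p+1)$ with a constant that is not controlled by the variance. They too use Gaussian integration by parts and Carbery–Wright.

Kosov [7] obtained the exponent $1/(p+1)$ for all log-concave measures, with a constant depending only on $p$ and a lower bound for the variances. His proof uses Carbery–Wright, moment comparison, estimates for isotropic log-concave measures and a localization lemma. The recent account of Kosov and Zhukova [8] lists this as the best known exponent and notes that no exponent above $1/p$ is possible. Their own results for polynomial maps also use Carbery–Wright.

Thus all the proofs I know rely on the dimension-free Carbery–Wright theorem. Lovett [10] gave an elementary proof of a weaker form of that theorem.

### What is new

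The statements are known; the contribution is the proof. Sections 2–4 prove all of Theorem 1 from first principles, without estimating a gradient and without induction on the degree.

We write a Gaussian polynomial $F$, in law, as $T(\theta)$, where $T$ is a random trigonometric polynomial and $\theta$ is a uniform angle. One-variable calculus applies as long as $T$ is not nearly constant. The key step, which to my knowledge is new, is to **require the independent value $T(\theta+\pi/2)$ to lie in a half-line separated from the values of $T(\theta)$ under study**. By independence, this costs only a constant factor. It also discards every nearly constant $T$, so no anti-concentration theorem is needed.

The other ingredients are borrowed, and all are proved below.

- Kane [5] restricted Gaussian polynomials to the curve $X\cos\theta+Y\sin\theta$ and counted zeros, in order to bound noise sensitivity.
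- Lemma 2 is a crude form of the classical Cartan and Remez estimates.
- The monotone-density argument in Lemma 3 appears in Davydov [3, Proposition 1].
- Lemma 4 is the usual smoothing step [1, 3, 11].
- The squaring of tail probabilities in Proposition 5(a) imitates Fernique [4].

## 2. Three lemmas in one variable

Let $m$ be the uniform probability measure on $\mathbb R/2\pi\mathbb Z$, and write $\|T\|=\max|T|$. A real trigonometric polynomial of degree at most $p$ has the form $T(\theta)=e^{-ip\theta}Q(e^{i\theta})$, where $Q$ is a complex polynomial of degree at most $2p$. In particular, $T$ has at most $2p$ zeros unless $T\equiv0$.

**Lemma 2.** *If $T\not\equiv0$ has degree at most $p$ and $t>0$, then*
$$m\{|T|\le t\}\le 6p\,(t/\|T\|)^{1/(2p)}.$$

*Proof.* Put $r=3(t/\|T\|)^{1/(2p)}$. The claimed bound is $2pr$, so we may assume $r<1$. Let $z_j$ be the roots of $Q$, with multiplicity, and choose $\theta_0$ with $|T(\theta_0)|=\|T\|$. If $|e^{i\theta}-z_j|>r$ for all $j$, then
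$$\frac{\|T\|}{|T(\theta)|}=\prod_j\frac{|e^{i\theta_0}-z_j|}{|e^{i\theta}-z_j|}\le\Big(1+\frac2r\Big)^{2p}<\Big(\frac3r\Big)^{2p}=\frac{\|T\|}{t}.$$
So $\{|T|\le t\}$ is covered by at most $2p$ sets $\{\theta:|e^{i\theta}-z_j|\le r\}$. Any two points of one such set are at chordal distance at most $2r$, hence at angular distance at most $\pi r$. Each set therefore has $m$-measure at most $r$. ∎

**Lemma 3.** *Let $T$ have degree at most $p$, with $\max T-\min T\ge\delta>0$. Let $\Gamma$ be an open arc on which $T'$ and $T''$ have no zeros. Then, for every Borel $\varphi:\mathbb R\to[0,1]$ and every $h>0$,*
$$\Big|\int_\Gamma\big(\varphi(T+h)-\varphi(T)\big)\,dm\Big|\le6p\,(h/\delta)^{1/(2p)}.$$

*Proof.* Both $T$ and $|T'|$ are monotone on $\Gamma$. So the image of $m|_\Gamma$ under $T$ has a density $\rho$ that is monotone on the interval $(u,v)=T(\Gamma)$ and zero elsewhere. On that interval, $\rho=1/(2\pi|T'\circ T^{-1}|)$.

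The integral in the statement equals $\int\varphi D\,dx$, where $D(x)=\rho(x-h)-\rho(x)$. Since $\int D=0$, its absolute value is at most $\int D_+=\int D_-$.

- If $\rho$ decreases on $(u,v)$, then $D\ge0$ outside $[u,u+h]$, so $\int D_-\le\int_u^{u+h}\rho$.
- If $\rho$ increases on $(u,v)$, then $D\le0$ outside $[v,v+h]$, so $\int D_+\le\int_{v-h}^{v}\rho$.

In both cases the bound is at most $m\{|T-y|\le h/2\}$ for some $y\in\mathbb R$. Apply Lemma 2 to $T-y$, which satisfies $\|T-y\|\ge\delta/2$. ∎

**Lemma 4.** *Let $L,\alpha>0$. Suppose that $d_{TV}(U,U+h)\le Lh^\alpha$ and $d_{TV}(V,V+h)\le Lh^\alpha$ for all $h>0$. Then $U$ and $V$ have absolutely continuous laws, and*
$$d_{TV}(U,V)\le(2L+1)\,d_{FM}(U,V)^{\alpha/(1+\alpha)}.$$

*Proof.* For a Borel set $A$ and $0<h\le1$, let $\psi(x)=\frac1h\int_0^h\mathbf 1_A(x+s)\,ds$. Averaging the hypothesis over shifts $s\in(0,h)$ gives
$$|P(U\in A)-E\psi(U)|\le Lh^\alpha,$$
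and likewise for $V$. If $A$ is Lebesgue-null, then $\psi\equiv0$, and letting $h\to0$ proves absolute continuity.

In general, $h\psi$ is $1$-Lipschitz and bounded by $1$. With $d=d_{FM}(U,V)$, it follows that
$$d_{TV}(U,V)\le2Lh^\alpha+d/h.$$
If $0<d\le1$, take $h=d^{1/(1+\alpha)}$. If $d=0$ or $d>1$, the claim is trivial. ∎

## 3. The rotation

Let $X,Y$ be independent standard Gaussian vectors in $\mathbb R^N$. Let $f$ be a real polynomial of degree at most $p$ on $\mathbb R^N$, and put
$$F=f(X),\qquad X_\theta=X\cos\theta+Y\sin\theta,\qquad T(\theta)=f(X_\theta).$$
Then $T$ is a random trigonometric polynomial of degree at most $p$, and $T(0)=F$. For each $\theta$, the pair $(X_\theta,X_{\theta+\pi/2})$ has the same law as $(X,Y)$. By Fubini's theorem, for bounded Borel functions $g_1,g_2$,
$$Eg_1(F)\cdot Eg_2(F)=E\int g_1\big(T(\theta)\big)\,g_2\big(T(\theta+\tfrac\pi2)\big)\,dm(\theta).\tag{1}$$

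Let $\mathcal P_p$ be the class of random variables whose law lies in the weak closure of the set of laws of all such $f(X)$, with $N$ arbitrary.

**Proposition 5.** *Let $F\in\mathcal P_p$, and put $K=(24p)^{2p}$.*

*(a) If $P(|F|\ge M)<1/4$, then $P(|F|>K^jM)\le2^{-2^j}$ for all integers $j\ge0$.*

*(b) If $P(F<a-\delta)>\eta$ and $P(F>a+\delta)>\eta$, where $a\in\mathbb R$ and $\delta,\eta>0$, then*
$$d_{TV}(F,F+h)\le\frac{96p^2}{\eta}\Big(\frac h\delta\Big)^{1/(2p)}\qquad\text{for all }h>0.$$

*Proof.* By the portmanteau theorem, the hypotheses pass from $F$ to all but finitely many terms of an approximating sequence. The conclusions pass back to the limit; in (b), use continuous test functions. So we may assume $F=f(X)$.

(a) Put $q(t)=P(|F|>t)$ for $t>0$. If $\|T\|>Kt$, Lemma 2 gives $m\{|T|\le t\}\le1/4$. In that case $|T(\theta)|$ and $|T(\theta+\pi/2)|$ both exceed $t$ on a set of angles of measure at least $1/2$. By (1),
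$$q(t)^2\ge\tfrac12P(\|T\|>Kt)\ge\tfrac12q(Kt).$$
Thus $2q(Kt)\le(2q(t))^2$. Iterate, starting from $2q(M)\le1/2$.

(b) Fix a Borel function $\varphi:\mathbb R\to[0,1]$, and put $\Delta(x)=\varphi(x+h)-\varphi(x)$. Let $(I,J)$ be either of the two pairs
$$I=(-\infty,a],\ \ J=(a+\delta,\infty)\qquad\text{or}\qquad I=(a,\infty),\ \ J=(-\infty,a-\delta),$$
and let $b$ be the endpoint of $J$. By (1),
$$E\big[\Delta(F)\mathbf 1_I(F)\big]\cdot P(F\in J)=E\int_S\Delta(T)\,dm,\qquad S=\{\theta:T(\theta)\in I,\ T(\theta+\tfrac\pi2)\in J\}.\tag{2}$$

Fix a realization of $T$. If $S$ is empty, the inner integral is zero. Otherwise $T$ takes a value in $I$ and a value in $J$, so $\max T-\min T\ge\delta$. In particular, none of the four trigonometric polynomials
$$T',\qquad T'',\qquad T-a,\qquad T(\cdot+\tfrac\pi2)-b$$
vanishes identically. Their zeros cut the circle into at most $8p$ open arcs. Each arc is contained in $S$ or disjoint from $S$, and Lemma 3 applies to it. Hence, for every realization,
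$$\Big|\int_S\Delta(T)\,dm\Big|\le48p^2(h/\delta)^{1/(2p)}.$$

Insert this in (2), divide by $P(F\in J)>\eta$, and add the results for the two choices of $I$. This gives $|E\Delta(F)|\le96p^2\eta^{-1}(h/\delta)^{1/(2p)}$. ∎

## 4. Proof of Theorem 1

By the definition of the chaoses, $F_n$ is an $L^2$-limit of polynomials of degree at most $p$ in finitely many variables $W(e_i)$. Any such finite family is a linear image of a standard Gaussian vector. So $F_n\in\mathcal P_p$, and therefore also $F_\infty\in\mathcal P_p$.

By tightness, there is $M$ with $P(|F_n|\ge M)<1/4$ for all $n$. Proposition 5(a) gives
$$\sup_nE|F_n|^r\le M^r\Big(1+\sum_{j\ge0}K^{(j+1)r}\,2^{-2^j}\Big)<\infty.$$
This is assertion 1.

Since $F_\infty$ is not almost surely constant, it satisfies the hypothesis of Proposition 5(b) for some $a,\delta,\eta$. By the portmanteau theorem, so does $F_n$ for all $n\ge n_0$, with the same $a,\delta,\eta$. Lemma 4 therefore applies to $F_n$ and $F_\infty$, with $\alpha=1/(2p)$ and $L$ independent of $n$. Since $\alpha/(1+\alpha)=1/(2p+1)$, this proves assertion 3, and assertion 2 for $n\ge n_0$.

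Finally, enlarge $c$ to cover the finitely many $n<n_0$. This is possible because $d_{FM}=0$ implies $d_{TV}=0$. ∎

## 5. Complement: the exponent $1/(p+1)$

The proof of Theorem 1 is complete. This section shows that the same rotation also gives the Gaussian case of Kosov's theorem [7], still without Carbery–Wright or localization. Here $C$ denotes constants that depend only on the degree.

**Theorem 6.** *Let $p\ge2$, and let $F\in\mathcal P_p$ have variance $\sigma^2>0$. Then*
$$d_{TV}(F,F+h)\le C\,(h/\sigma)^{1/p}\qquad\text{for all }h>0.\tag{3}$$
*Consequently, assertion 2 of Theorem 1 holds with exponent $1/(p+1)$.*

*Proof.* The moment bound of Section 4 holds for every sequence in $\mathcal P_p$ that converges in law, so variances converge along such sequences. Hence the last assertion follows from (3) and Lemma 4. For the same reason, it suffices to prove (3) for $F=f(X)$.

Put $G=|\nabla f(X)|$. Given $X_\theta$, the derivative $T'(\theta)=\langle\nabla f(X_\theta),X_{\theta+\pi/2}\rangle$ is a centered normal variable with standard deviation $|\nabla f(X_\theta)|$. So for every bounded Borel function $w$,
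$$E[w(X)\,G]=\sqrt{\pi/2}\;E\int w(X_\theta)\,|T'(\theta)|\,dm(\theta).\tag{4}$$
Also, as in the Maurey–Pisier argument [12], the Cauchy–Schwarz inequality gives
$$2\sigma^2=E\big(T(\tfrac\pi2)-T(0)\big)^2\le(\pi/2)^2\,EG^2,$$
so $\sigma^2\le2EG^2$.

**Step 1: reduction to partial derivatives.** Let $a_i=E(\partial_if(X))^2$, so that $\sum_ia_i=EG^2$, and let $u>0$. On the event $\{G<u\sigma\}$ we have $\sum_i(\partial_if(X))^2\le2u^2\sum_ia_i$. On this event, the indices with $(\partial_if(X))^2\le4u^2a_i$ therefore carry at least half of the total weight $\sum_ia_i$. Taking expectations gives
$$P(G<u\sigma)\le2\max_{i:\,a_i>0}P\big(|\partial_if(X)|\le2u\sqrt{a_i}\big).\tag{5}$$

**Step 2: small values.** We prove by induction on $k\ge1$ that
$$\deg f\le k,\quad EF^2=1\quad\Longrightarrow\quad P(|F|\le s)\le Cs^{1/k}\ \text{ for all }s>0.\tag{6}$$
This is the Gaussian Carbery–Wright inequality, without the sharp dependence of the constant on $k$. Related arguments comparing a polynomial with its derivatives appear in Kane [6] and Lovett [10].

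We may assume $s\le1/4$ and $\sigma>0$. A non-constant $T$ takes each value at most $2k$ times, so $\int_0^{2\pi}\mathbf 1_{\{|T|\le s\}}|T'|\,d\theta\le4ks$. This integral vanishes unless $\min|T|\le1/4$. By (4),
$$E\big[G\,\mathbf 1_{\{|F|\le s\}}\big]\le Cs\,P(\min|T|\le1/4)\le Cs\sigma.\tag{7}$$

The last inequality is trivial if $\sigma\ge1/2$. If $\sigma<1/2$, then $|EF|>3/4$, so $\min|T|\le1/4$ forces $\|T-EF\|>1/2$. Cauchy–Schwarz applied to the Fourier coefficients gives
$$E\|T-EF\|^2\le(2k+1)\,E\int(T-EF)^2\,dm=(2k+1)\sigma^2,$$
and Chebyshev's inequality completes the proof of (7).

From (7), for every $u>0$,
$$P(|F|\le s)\le P(G<u\sigma)+Cs/u.$$
If $k=1$, then $G=\sigma$, and we take $u=1$. If $k\ge2$, then (5) and the induction hypothesis give $P(G<u\sigma)\le Cu^{1/(k-1)}$, and we take $u=s^{(k-1)/k}$. This proves (6).

**Step 3: shifts.** Return to $F=f(X)$ of degree at most $p$. Let $\varphi:\mathbb R\to[0,1]$ be continuous, and put $\Phi(x)=\int_x^{x+h}\varphi$. Then $0\le\Phi\le h$, and $\Phi'(x)=\varphi(x+h)-\varphi(x)\in[-1,1]$.

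For $\lambda>0$, let $v(\theta)=1/\max(|\nabla f(X_\theta)|,\lambda)$. By (4),
$$E\big[\Phi'(F)\min(1,G/\lambda)\big]=\sqrt{\pi/2}\;E\int(\Phi\circ T)'\,\operatorname{sgn}(T')\,v\,dm.$$
The integrand vanishes if $T$ is constant. Otherwise, cut the circle at the zeros of $T'$. If the trigonometric polynomial $|\nabla f(X_\theta)|^2$, of degree at most $2p-2$, is not constant, cut also at its critical points.

This produces at most $6p$ arcs. On each of them $\operatorname{sgn}T'$ is constant, and $v$ is continuous and monotone with values in $(0,1/\lambda]$. Integration by parts in $\theta$ gives $|\int(\Phi\circ T)'v\,d\theta|\le2h/\lambda$ on each arc. Using (5) and (6), we obtain
$$|E\Phi'(F)|\le\frac{Ch}{\lambda}+P(G<\lambda)\le\frac{Ch}{\lambda}+C\Big(\frac\lambda\sigma\Big)^{1/(p-1)}.$$
Taking $\lambda=\sigma(h/\sigma)^{(p-1)/p}$ proves (3). ∎

**Scope.** Since $d_{FM}(U,V)\le E|U-V|$, Theorem 6 also yields the bound of [11, Theorem 4.4] for multiple integrals of order $p$, with exponent $1/(p+1)$ in place of $1/(2p)$. The optimal exponent for that problem is known to be $1/p$; see [9] and the account in [8]. We do not treat the vector-valued result [11, Theorem 5.2]. Unlike the method of [7], ours is specific to Gaussian measures.
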